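\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\poly}{\mathsf{poly}}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\syn}{\mathsf{syn}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bit}{\{0,1\}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{definition}[lemma]{Definition}

\title{Deterministic Document Exchange and Binary Codes\\ for Edit Errors from a Single Fingerprint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Jin, Li and Wu, and independently Haeupler, showed that an $n$-bit string has a deterministic sketch of $O(k\log^2\frac nk)$ bits from which $k$ insertions and deletions can be undone in polynomial time. Cheng et al.\ also constructed explicit binary codes that correct $k$ such errors with redundancy $O(k\log n)$. We give short, elementary proofs of both theorems, for the full range of parameters.

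The earlier protocols shorten the hash values, and then have to control collisions. We keep an ordinary $O(\log n)$-bit fingerprint modulo one prime, and let each fingerprint repair about $\log n/\log\frac nk$ edits in its block by exhaustive search. The resulting protocol needs no probabilistic argument, no small-bias sample space and no algebraic geometry code. The same subroutine, started from a simple local parsing of the message, gives redundancy $O(k\log n)$.
\end{abstract}

\section{Introduction}

The edit distance $\ED(x,y)$ of two binary strings is the least number of insertions and deletions that turn $x$ into $y$. A substitution counts as two edits. We consider two problems.
\begin{itemize}
\item \emph{Document exchange.} Alice has $x\in\bit^n$ and sends one message, the sketch. Bob has some $y$ with $\ED(x,y)\le k$ and must output $x$.
\item \emph{Error correcting codes.} An $n$-bit message is to be encoded, with few redundant bits, so that it survives any $k$ edits of the codeword.
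\end{itemize}
With unlimited computation, $\Theta(k\log\frac nk)$ bits is the answer to both problems for $k\le n/4$. The difficulty is to come close to this deterministically, in time polynomial in both $n$ and $k$.

\paragraph{Document exchange.}
The problem goes back to Orlitsky \cite{Orl}. Irmak, Mihaylov and Suel \cite{IMS} gave an efficient randomized protocol, the IMS protocol, with sketch size $O(k\log\frac nk\log n)$. Belazzougui \cite{Bel} gave a deterministic version with size $O(k^2+k\log^2n)$. The bound $O(k\log^2\frac nk)$ is due to Cheng, Jin, Li and Wu \cite{CJLW} and to Haeupler \cite{Hae}. Their proofs follow a common plan, and are the simplest ones we know of. They reduce the hash length to $O(\log\frac nk)$ bits, prove that random hash functions admit no long monotone sequence of collisions, and derandomize this statement with a small-bias or almost independent sample space. Since the symbols are now too short for Reed--Solomon codes, they use algebraic geometry codes.

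\paragraph{Error correcting codes.}
Schulman and Zuckerman \cite{SZ} constructed asymptotically good codes for edit errors. Brakensiek, Guruswami and Zbarsky \cite{BGZ} achieved redundancy $O(k^2\log k\log n)$ for constant $k$. Redundancy $O(k\log n)$ for all $k$ was obtained in \cite{CJLW}. That proof introduces a second family of hash functions, the $\eps$-synchronization hash functions, and combines three pseudorandom generators built from almost independent spaces, generators for DNFs and expander walks. Later work has sharpened the constant \cite{SGB,LGF}, recently reaching $(2+o(1))k\log n$ \cite{BWHV,GSY,XC}. Some of these constructions are very simple, but they enumerate all patterns of $k$ edits. They run in polynomial time only for fixed $k$, and so do not imply the theorems below.

\subsection{Our results}

We reprove the four theorems stated in the introduction of \cite{CJLW}. All hidden constants are absolute. A code is \emph{explicit} if it is encoded and decoded deterministically in time $\poly(n+k)$.

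\begin{theorem}\label{thm:exchange}
For $1\le k\le n/2$, document exchange has a deterministic one-message protocol with sketch size $O(k\log^2\frac nk)$ and running time $\poly(n)$.
\end{theorem}

For larger $k$, Alice sends the $n=O(k)$ bits of $x$, as she does in \cite{CJLW}.

\begin{theorem}\label{thm:rate}
There is a constant $\alpha>0$ such that, for every $0<\eps\le\alpha$ and every $n$, an explicit binary code of length $n$ and rate $1-O(\eps\log^2\frac1\eps)$ corrects $\eps n$ edits.
\end{theorem}

\begin{theorem}\label{thm:logsq}
For $1\le k\le n/4$, an explicit binary code for $n$-bit messages corrects $k$ edits with redundancy $O(k\log^2\frac nk)$.
\end{theorem}

\begin{theorem}\label{thm:logn}
For all $n\ge2$ and $k\ge1$, an explicit binary code for $n$-bit messages corrects $k$ edits with redundancy $O(k\log n)$.
\end{theorem}

Theorem~\ref{thm:exchange} uses only Reed--Solomon decoding and Chebyshev's bound on primes. The three coding theorems also use the code of \cite{SZ} to protect the sketch, as in \cite{CJLW}.

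\subsection{Overview of the techniques}

\paragraph{Document exchange.}
In the IMS protocol, $x$ is cut into blocks, which are halved $\ell\approx\log\frac nk$ times. Knowing the hash values at one level, Bob locates most of the blocks in $y$ and so predicts most hash values at the next level. A Reed--Solomon syndrome corrects the rest. He misses $O(k)$ blocks per level, and each miss costs $O(\log n)$ bits.

Instead of making a miss cheaper, we make misses rarer. Put $t\approx(\log n)/\ell$ and start with blocks of length $2^\ell t$. Only $2^{O(\ell t)}=\poly(n)$ strings lie within $2t$ edits of a substring of $x$ of about this length. Hence one prime of $O(\log n)$ bits gives all of them different fingerprints, and Bob has time to try every way of undoing $t$ edits in a block. It now takes more than $t$ edits to make him miss a block. A level therefore costs $O((k/t)\log n)=O(k\ell)$ bits, and all $\ell$ levels cost $O(k\ell^2)$.

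The level structure is from \cite{IMS}, and the fingerprint is that of Karp and Rabin \cite{KR}. Choosing a modulus that separates the input from nearby strings is the idea of syndrome compression \cite{SGB}. Exhaustive search within short blocks, followed by Reed--Solomon decoding, appears in \cite{BGZ}. Our dynamic program and its analysis adapt the monotone matchings of \cite{CJLW,Hae}, and the quantity $\log n/\log\frac nk$ occurs in \cite{CJLW} as the size of the matchings excluded by a seed search. What we add is the use of fingerprints that tolerate $t$ edits inside the IMS recursion.

\paragraph{Error correcting codes.}
If Bob can learn the fingerprints of blocks of length $\poly(\log n)$, the same subroutine finishes with $\ell=O(\log\log n)$, at a cost of only $O(k(\log\log n)^2+\log n)$ bits. To get him there we follow Stage~I of \cite{CJLW}: mask the message so that its short substrings are distinct, cut it by a local rule, and reconcile the set of consecutive pairs of pieces. Our rule cuts at the local minima of a coloring, a standard device from symmetry breaking and locally consistent parsing \cite{CV,Lin,MSU}; see \cite{CJLW2} for an earlier use of such parsing in document exchange. This rule needs nothing from the mask except distinctness, which one shift-register sequence provides.

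\paragraph{Organization of this paper.}
Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:exchange} proves Theorem~\ref{thm:exchange}. Section~\ref{sec:distinct} gives a shorter sketch for strings without repeats, and Section~\ref{sec:codes} derives the codes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and edit distance}

Logarithms are to base $2$, and $n\ge2$. We write $a\circ b$ for concatenation and $a[i,j]$ for the substring in positions $i$ through $j$. Substrings, and the blocks of a partition, may be empty.

\begin{lemma}\label{lem:split}
If $a=a_1\circ\cdots\circ a_N$, then every string $b$ has a partition $b=b_1\circ\cdots\circ b_N$ with $\sum_i\ED(a_i,b_i)\le\ED(a,b)$.
\end{lemma}

\begin{proof}
Carry out a shortest sequence of edits from $a$ to $b$, performing each edit inside one block.
\end{proof}

\subsection{Fingerprints}

For a prime $p$, the \emph{fingerprint} $h_p(u)\in\F_p$ of a string $u$ is the integer with binary expansion $1\circ u$, reduced modulo $p$. We say that $p$ \emph{separates} a set of strings if $h_p$ is injective on it.

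\begin{lemma}\label{lem:prime}
Let $S$ be a set of strings of length at most $L$, and let $M\ge1$ be an integer. The least prime $p>M$ that separates $S$ is at most $\poly(|S|+L+M)$, and can be found in time $\poly(|S|+L+M)$.
\end{lemma}

\begin{proof}
Two distinct strings in $S$ give integers whose difference is nonzero and less than $2^{L+1}$ in absolute value. This difference has at most $L$ prime divisors. So one of the first $M+L|S|^2+1$ primes works. By Chebyshev's bound the $j$-th prime is $O(j^2)$, and we can try the primes in order.
\end{proof}

\subsection{Error correcting codes}

Let $Q$ be a prime and $N<Q$. For $v\in\F_Q^N$ and an integer $d\ge0$, define
\[
\syn_d(v)=\Bigl(\sum_{i=1}^N v[i]\,i^j\Bigr)_{0\le j<2d}\in\F_Q^{2d}.
\]

\begin{theorem}[Reed--Solomon syndrome decoding \cite{Mas}]\label{thm:rs}
From $\syn_d(v)$ and any $v'\in\F_Q^N$ that differs from $v$ in at most $d$ coordinates, one can compute $v$ deterministically in time $\poly(Q+d)$.
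\end{theorem}

\begin{theorem}[Asymptotically good codes \cite{SZ}]\label{thm:sz}
For all $r,k\ge1$ there is an explicit binary code for $r$-bit messages that has length $O(r+k)$ and corrects $k$ edits.
\end{theorem}

This form of the result of \cite{SZ} is obtained by padding the message to length $\Theta(r+k)$.

\section{Deterministic protocol for document exchange}\label{sec:exchange}

Fix $x\in\bit^n$, a bound $k\ge1$, and an integer $\ell$ with $1\le\ell\le\lceil\log n\rceil$. Both parties know $n$, $k$ and $\ell$. Set
\[
t=\Bigl\lceil\frac{\log n}{\ell}\Bigr\rceil,\qquad T=2^\ell t,\qquad d=\Bigl\lfloor\frac kt\Bigr\rfloor .
\]
Then $\log n\le t\ell\le2\log n+1$ and $2t\le T$. Also $2^\ell$ and $2^t$ are less than $2n$.

\subsection{A fingerprint that tolerates edits}

\begin{lemma}\label{lem:ball}
The strings within distance $2t$ of a given string of length at most $2T$ can be listed in time $\poly(n)$.
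\end{lemma}

\begin{proof}
Each of them is produced by a left-to-right script of the operations \emph{copy}, \emph{delete}, \emph{insert $0$} and \emph{insert $1$}, with at most $2t$ operations other than \emph{copy}. The script has length at most $2T+2t\le3T$. Pad it to length $3T$ with copies, which do nothing once the input is exhausted. The number of scripts is at most
\[
3^{2t}\sum_{i\le2t}\binom{3T}{i}\le\Bigl(\frac{9eT}{2t}\Bigr)^{2t}\le(13\cdot2^\ell)^{2t}=\poly(n).\qedhere
\]
\end{proof}

Let $S$ be the set of strings of length at most $T$ that are within distance $2t$ of some substring of $x$. Such a substring has length at most $T+2t\le 2T$, so Alice can list $S$ in time $\poly(n)$. Let $p$ be the least prime greater than $4n^2$ that separates $S$, and write $h=h_p$. By Lemma~\ref{lem:prime}, $p\le\poly(n)$ and Alice can find it in time $\poly(n)$.

\begin{lemma}\label{lem:guess}
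Let $x=x_1\circ\cdots\circ x_N$ with all $|x_i|\le T$. Given $p$, the values $h(x_1),\dots,h(x_N)$, and any $y$ with $\ED(x,y)\le k$, Bob can compute in time $\poly(n+k+N)$ strings $u_1,\dots,u_N$ such that $u_i=x_i$ for all but at most $2d$ indices $i$.
\end{lemma}

\begin{proof}
Say that a string $w$ \emph{fits} $i$ if some string $u$, called a witness, satisfies
\[
|u|\le T,\qquad \ED(u,w)\le t,\qquad h(u)=h(x_i).
\]
This forces $|w|\le2T$, so by Lemma~\ref{lem:ball} Bob can test it and find a witness in time $\poly(n)$.

Bob computes a partition $y=y_1\circ\cdots\circ y_N$ that maximizes the number of $i$ for which $y_i$ fits $i$. The maximum is $f(N,|y|)$ in the dynamic program with $f(0,0)=0$, $f(0,j)=-\infty$ for $j>0$, and
\[
f(i,j)=\max_{0\le j'\le j}\Bigl(f(i-1,j')+\mathbf 1\bigl\{y[j'+1,j]\text{ fits }i\bigr\}\Bigr).
\]
He takes $u_i$ to be a witness if $y_i$ fits $i$, and the empty string otherwise.

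We apply Lemma~\ref{lem:split} twice. Each time the distances add up to at most $k$, so at most $d$ of them exceed $t$. First, split $y$ along the partition of $x$. All but $d$ of the parts are within distance $t$ of the corresponding $x_i$, and these parts fit. By maximality, $y_i$ fits $i$ for all but $d$ indices. Second, split $x$ along Bob's partition of $y$. For all but $d$ indices, $y_i$ is within distance $t$ of a substring of $x$.

If $i$ is in neither exceptional set, then $u_i$ is within distance $2t$ of a substring of $x$, so $u_i\in S$. Also $x_i\in S$ and $h(u_i)=h(x_i)$. As $p$ separates $S$, we get $u_i=x_i$.
\end{proof}

\subsection{The protocol}

To \emph{halve} a string $u$ is to split it after its first $\lceil|u|/2\rceil$ bits.

\begin{construction}\label{con:refine}
Level $0$ is a partition of $x$ into $N\le n+1$ blocks of length at most $T$. For $1\le j\le\ell$, level $j$ is obtained by halving every block of level $j-1$. Let $v_j\in\F_p^{2^jN}$ list the fingerprints of the blocks of level $j$. Note that $2^jN<4n^2<p$.

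\smallskip
\noindent Alice: send $z=\bigl(p,\ \syn_{4d}(v_1),\dots,\syn_{4d}(v_\ell)\bigr)$.

\smallskip
\noindent Bob, on input $y$, $z$ and $v_0$: for $j=1,\dots,\ell$,
\begin{enumerate}
\item guess the blocks of level $j-1$ from $v_{j-1}$ and $y$, by Lemma~\ref{lem:guess};
\item halve the guesses, and let $v_j'$ list the fingerprints of the halves;
\item compute $v_j$ from $v_j'$ and $\syn_{4d}(v_j)$, by Theorem~\ref{thm:rs}.
\end{enumerate}
Finally, write each entry of $v_\ell$ in binary, remove its leading $1$, and output the concatenation.
\end{construction}

\begin{lemma}\label{lem:refine}
The message $z$ has $O(k\ell^2+\log n)$ bits. If $\ED(x,y)\le k$, Bob outputs $x$. Both parties run in time $\poly(n+k)$.
\end{lemma}

\begin{proof}
The message consists of $p$ and $8d\ell$ elements of $\F_p$, and $d\log n\le(k/t)\log n\le k\ell$. This gives the length.

If Bob has $v_{j-1}$, at most $2d$ of his guesses are wrong. So $v_j'$ differs from $v_j$ in at most $4d$ coordinates, and he obtains $v_j$. By induction he obtains $v_\ell$. The blocks of level $\ell$ have length at most $T/2^\ell=t$, and $2^{t+1}<4n<p$. Their fingerprints therefore involve no modular reduction, and the output is $x$. The running time follows from Lemma~\ref{lem:guess}, Theorem~\ref{thm:rs} and $p\le\poly(n)$.
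\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
Take $\ell=\lceil\log\frac nk\rceil$, so that $T\ge tn/k$. Alice cuts $x$ into $N=\lceil n/T\rceil\le k/t+1$ blocks of length at most $T$, and sends $v_0$ together with $z$. The vector $v_0$ takes $O(N\log n)=O(k\ell+\log n)$ bits. Since $\log n=\log\frac nk+\log k\le\ell+k$, the total is $O(k\ell^2)$. Bob recovers $x$ by Lemma~\ref{lem:refine}.
\end{proof}

\section{Document exchange for a string without repeats}\label{sec:distinct}

Let $B=\lceil2\log n\rceil$. Following \cite{CJLW}, call a string \emph{$B$-distinct} if no string of length $B$ occurs in it at two different positions.

\begin{theorem}\label{thm:distinct}
For $B$-distinct $x\in\bit^n$ and any $k\ge1$, document exchange has a deterministic one-message protocol with sketch size $O(k\log n)$ and running time $\poly(n+k)$.
\end{theorem}

\subsection{A local parsing}

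\begin{definition}
Let $a$ be any string. A \emph{start} is a position $i$ with $1\le i\le|a|-B+1$, and its \emph{window} is $w_i=a[i,i+B-1]$. Two different starts are \emph{neighbors} if they are at most $B$ apart. Let $q_i$ be the least prime that separates the set of windows of $i$ and its neighbors. The \emph{color} of $i$ is the pair $(q_i,h_{q_i}(w_i))$, and colors are ordered lexicographically.

An \emph{anchor} is a start whose color is strictly smaller than the colors of all its neighbors. Cutting $a$ just before every anchor gives its \emph{pieces}; the first piece may be empty. Let $P(a)$ be the set of ordered pairs of consecutive pieces.
\end{definition}

Anchors are more than $B$ apart, since two neighbors cannot both be anchors. By Lemma~\ref{lem:prime}, there are at most $K=\poly(B)$ possible colors, where $K$ depends only on $B$.

\begin{lemma}\label{lem:pieces}
The pieces of a $B$-distinct string are distinct and have length at most $3BK$.
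\end{lemma}

\begin{proof}
Every piece but the first has length at least $B$, and pieces of length at least $B$ begin with different windows. So the pieces are distinct.

If neighbors $i,j$ had the same color, then $h_{q_i}(w_i)=h_{q_i}(w_j)$, and hence $w_i=w_j$, which is impossible. So a start that is not an anchor has a neighbor of smaller color. Moving repeatedly to such a neighbor, we reach an anchor in fewer than $K$ steps. Unless the whole string is shorter than $B$, every position is within $B$ of a start, and thus within $BK$ of an anchor. This bounds the lengths.
\end{proof}

\begin{lemma}\label{lem:local}
For all strings $a$ and $b$, we have $|P(a)\mathbin{\triangle}P(b)|\le14\,\ED(a,b)$.
\end{lemma}

\begin{proof}
By symmetry and the triangle inequality, we may assume that $b$ is $a$ with one bit inserted after position $s$. Whether $i$ is an anchor depends only on the contents of positions $i-2B,\dots,i+3B-1$, where positions outside the string are read as blanks. Hence $a$ and $b$ have the same anchors $i\le s-3B+1$. Likewise, $i\ge s+2B+1$ is an anchor of $a$ if and only if $i+1$ is an anchor of $b$.

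In each string the remaining positions form an interval of length at most $5B$, which holds at most $5$ anchors. So the two lists of pieces agree, except that at most $6$ consecutive pieces are replaced by at most $6$ others. This removes at most $7$ pairs and adds at most $7$.
\end{proof}

\subsection{Construction and analysis}

\begin{construction}\label{con:distinct}
Let $\ell=\lceil\log\min(n,3BK)\rceil$. By Lemma~\ref{lem:pieces}, the pieces $x_1,\dots,x_N$ of $x$ have length at most $2^\ell\le T$. Use them as level $0$ of Construction~\ref{con:refine}, obtaining $p$, $h$ and $z$. For a string $a$, put
\[
H(a)=\{(h(u),h(u')):(u,u')\in P(a)\}\subseteq\F_p^2 .
\]
Identify $H(a)$ with its indicator vector in $\F_Q^{p^2}$, where $Q$ is the least prime greater than $p^2$.

\smallskip
\noindent Alice: send $z$, $h(x_1)$ and $\syn_{14k}(H(x))$.

\smallskip
\noindent Bob: compute $H(x)$ from $H(y)$ and the syndrome. View $H(x)$ as a set of directed edges, and follow them from $h(x_1)$ to obtain $v_0$. Then run Bob's algorithm from Construction~\ref{con:refine}.
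\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
By Lemma~\ref{lem:local}, $|H(x)\mathbin{\triangle}H(y)|\le|P(x)\mathbin{\triangle}P(y)|\le14k$, so Bob obtains $H(x)$. The pieces of $x$ are distinct members of $S$, so their fingerprints are distinct. Thus $H(x)$ is the edge set of the simple path $h(x_1),\dots,h(x_N)$, and Bob obtains $v_0$. By Lemma~\ref{lem:refine} he outputs $x$.

Since $Q\le\poly(n)$, the syndrome has $O(k\log n)$ bits and all steps take time $\poly(n+k)$. Since $\ell=O(\log B)$, we have $\ell^2=O(\log n)$, so $z$ also has $O(k\log n)$ bits.
\end{proof}

\section{Explicit binary codes for edit errors}\label{sec:codes}

\subsection{The mask}

The mask is a shift-register sequence, of the kind used in \cite{AGHP}. Fix a generator $\gamma$ of the multiplicative group of $\F_{2^B}$ and a nonzero $\F_2$-linear map $\lambda:\F_{2^B}\to\F_2$. The field has $O(n^2)$ elements, so it can be built, and these can be found, by exhaustive search. For $\beta\in\F_{2^B}$, define $g(\beta)\in\bit^n$ by $g(\beta)[i]=\lambda(\beta\gamma^i)$.

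\begin{lemma}\label{lem:mask}
For every $x\in\bit^n$, one can find in time $\poly(n)$ a $\beta$ such that $x\oplus g(\beta)$ is $B$-distinct.
\end{lemma}

\begin{proof}
The windows of $x\oplus g(\beta)$ at starts $i<j$ coincide exactly when
\[
\lambda\bigl(\beta(\gamma^i+\gamma^j)\gamma^s\bigr)=x[i+s]\oplus x[j+s]\qquad\text{for all }0\le s<B .
\]
The order of $\gamma$ is $2^B-1\ge n$, so $\gamma^i+\gamma^j\ne0$. Therefore the $B$ elements $(\gamma^i+\gamma^j)\gamma^s$ form a basis over $\F_2$, and the equations have at most one solution $\beta$. There are fewer than $n^2\le2^B$ pairs $i<j$, so some $\beta$ is a solution for none of them. We find it by trying every $\beta$.
\end{proof}

\subsection{From sketches to codes}

The remaining step is the standard one, also used in \cite{Bel,CJLW,Hae}. We write all field elements with a fixed number $O(\log n)$ of bits, so that the length $r$ of a sketch depends only on $n$ and $k$. Let $C$ be the code of Theorem~\ref{thm:sz} for $r$-bit messages and $2k$ edits.

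\begin{lemma}\label{lem:protect}
Let $a\in\bit^m$ and $\sigma\in\bit^r$. Given $m$ and any string $c$ within distance $k$ of $a\circ C(\sigma)$, one can compute in polynomial time $\sigma$ and a string $y$ with $\ED(a,y)\le2k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split}, $c=c_1\circ c_2$ with $\ED(a,c_1)\le k$ and $\ED(C(\sigma),c_2)\le k$. In particular $|c_1|$ is within $k$ of $m$. Cutting $c$ after position $\min(m,|c|)$ instead moves the cut by at most $k$ places. So the first part is within distance $2k$ of $a$, and the second part decodes to $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logsq}]
Encode $x$ as $x\circ C(\sigma)$, where $\sigma$ is the sketch of Theorem~\ref{thm:exchange} for $2k$ edits. The redundancy is $R=|C(\sigma)|=O(k\log^2\frac nk)$. To decode, apply Lemma~\ref{lem:protect} and run Bob's algorithm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
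Let $k=\lfloor\eps n\rfloor$. If $k=0$ there is nothing to correct. Otherwise $\eps n/2\le k\le\eps n$, so the redundancy $R$ above is $O(\eps n\log^2\frac1\eps)$, and $R<n$ if $\alpha$ is small enough. Encode $a\in\bit^{n-R}$ as the $n$-bit word $a\circ C(\sigma)$, where $\sigma$ is the sketch of $a\circ0^R$ for $2k$ edits. The decoder applies Lemma~\ref{lem:protect} and runs Bob's algorithm on $y\circ0^R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logn}]
Given $x$, find $\beta$ by Lemma~\ref{lem:mask} and put $a=x\oplus g(\beta)$. Let $\sigma$ consist of $\beta$ and the sketch of $a$ from Theorem~\ref{thm:distinct} for $2k$ edits. The codeword $a\circ C(\sigma)$ has length $n+O(k\log n)$. The decoder obtains $\sigma$ and $y$ by Lemma~\ref{lem:protect}, recovers $a$ by Theorem~\ref{thm:distinct}, and outputs $a\oplus g(\beta)$.
\end{proof}

\section{Discussion and open problems}

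The running time of our algorithms is a polynomial of absolute but large degree, because they enumerate edit balls of size $\poly(n)$. We have not tried to reduce it. In the bound $O(k\ell^2)$, one factor $\ell$ is the cost of an edit at one level and the other is the number of levels. Section~\ref{sec:distinct} skips most of the levels for strings without repeats. It would be interesting to do the same for arbitrary strings, and ultimately to match deterministically the sketch size $O(k\log\frac nk)$ that Haeupler \cite{Hae} achieves with randomness.

\end{document}
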